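\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact widths and weights of the Floquet sidebands of infrared-driven molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the optical absorption of a periodically driven molecule whose two
electronic states have arbitrary harmonic potential surfaces. Displacements,
frequency changes, mode mixing and state-dependent infrared dipoles are all
allowed. The positions, widths and complex weights of the Floquet sidebands are
obtained to all orders in the drive and the vibronic couplings, at any
temperature, and without a Markov or rotating-wave approximation for the
vibrations, the host or an infrared cavity. The drive broadens every sideband
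unless the nuclei perform the same oscillation on both surfaces. For a
resonantly driven, weakly excited mode with relaxation rate $\Gamma$ and
frequency change $\delta$, this caps the sideband enhancement at about
$(\Gamma/\delta)^2$, and the saturated line opens a complete Fano transparency
in the one-vibron band. A cavity of cooperativity $\mathcal C$ raises the cap by
$1+\mathcal C$, and a suitable infrared polarization can remove it. We also show
that rigidly displaced anharmonic surfaces retain unbroadened lines.
\end{abstract}

\maketitle

\section{Introduction}

Infrared light gives access to the optical properties of a molecule through its
nuclei. Vibrational pre-excitation reshapes electronic
spectra~\cite{vonCosel}, and vibronic coupling allows single molecules to act as
infrared detectors and transducers~\cite{Chikkaraddy,DeBernardis}. Reitz and
Genes~\cite{RG} predicted that continuous driving of a damped vibration creates
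\textit{Floquet sidebands} which are as narrow as the zero-phonon line and can
exceed the ordinary vibronic band by orders of magnitude. Their calculation uses
approximate Langevin equations for one mode without thermal occupation, equal
curvatures in both electronic states, and at most a weakly coupled cavity.

For equal curvatures, infrared excitation is exactly equivalent to a classical
modulation of the electronic energy, as recently exploited by Lim \textit{et
al.}~\cite{Lim}. Unequal curvatures have been treated without an infrared drive,
both for one mode~\cite{Chenu,Zhang} and in the nonperturbative theory of
zero-phonon lines~\cite{Osadko,HsuSkinner,Hizhnyakov,Muljarov}. The closest
driven results come from circuit QED, where a driven resonator dephases a
dispersively coupled qubit~\cite{Gambetta,Clerk,Reuther}. The solutions of
Gambetta \textit{et al.}~\cite{Gambetta} and of Clerk and Utami~\cite{Clerk}
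concern one oscillator with memoryless damping. They have no displacement
between the two potentials, and therefore no first-order Floquet sidebands.

Here we solve the problem in which displacement, curvature change, periodic
driving and a structured thermal environment are present together, for any
number of modes. The main result is the spectrum in
Eqs.~(\ref{spectrum})--(\ref{width}). The sideband weights are
frequency-modulation coefficients evaluated along two \textit{complex} nuclear
orbits, and all sidebands share one drive-induced width. For equal curvatures
the result corrects the weights of Ref.~\onlinecite{RG}. For unequal curvatures
it yields a limit on the sideband enhancement, a Fano transparency, and a
necessary and sufficient condition for the absence of broadening.

\section{Theory and methods}

We first express the absorption through a two-time correlation function. We then
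separate the classical nuclear motion from the fluctuations and reduce the
fluctuations to one drive-independent integral equation. We set
$\hbar=k_{\rm B}=1$. Periodic functions are expanded as
$h(t)=\sum_k h_ke^{-i\omega_kt}$ with $\omega_k=k\omega_d$, an overbar denotes
the period average, and $\hat G(\omega)=\int ds\,G(s)e^{i\omega s}$.

\subsection{Hamiltonian and absorption spectrum}

Let $x$ collect the mass-weighted coordinates of the molecule, the host, and any
infrared cavity with its loss channels, and let $P$ be their momenta. The
electron couples to finitely many components, which form the vector $Q$. In the
ground and excited electronic states,
\begin{subequations}\label{model}
\begin{align}
H_g(t)&=\tfrac12P^\T P+\tfrac12x^\T Kx-f(t)^\T x,\\
H_e(t)&=H_g(t)+\omega_0+U(Q,t),\\
U(Q,t)&=u(t)-F(t)^\T Q+\tfrac12Q^\T WQ .
\end{align}
\end{subequations}
The real functions $f$, $u$ and $F$ contain finitely many harmonics of the drive
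frequency $\omega_d$, and $\bar f=\bar u=0$. The static force $F_0$ is the
Holstein coupling. The term $u$ and the oscillating part of $F$ describe the
changes of the permanent dipole and of its derivative upon excitation. The real
symmetric matrix $W$ describes frequency changes and Duschinsky mixing. The model
of Ref.~\onlinecite{RG} has one mode of frequency $\nu$, Huang--Rhys factor
$\lambda^2$, and
\begin{equation}\label{RGmodel}
W=u=0,\qquad F=\lambda\sqrt{2\nu^3},\qquad f=-\eta_d\sqrt{2\nu}\cos\omega_dt .
\end{equation}

The environment enters through the susceptibility $\chi=\chi'+i\chi''$, which is
the $Q$ block of $[K-(\omega+i0)^2]^{-1}$. It fixes the time-ordered correlation
function of the undriven ground surface at temperature $T$,
\begin{equation}
G(s)=i\av{\mathcal TQ(s)Q(0)^\T},\qquad
\hat G(\omega)=\chi'(\omega)+i\coth\Big(\frac{\omega}{2T}\Big)\chi''(\omega).
\end{equation}
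This function is bounded and obeys $G(s)=G(-s)=G(s)^\T$. We make three
assumptions:
\begin{enumerate}
\item[(i)] Both surfaces are stable. In particular, $\chi(0)$ and
$\chi(0)^{-1}+W$ are positive definite.
\item[(ii)] There is damping, however weak, at all frequencies: $\chi''(\omega)$
is positive definite for $\omega>0$.
\item[(iii)] Correlations decay: $\int ds\,(1+s^2)\|G(s)\|<\infty$.
\end{enumerate}
Condition (iii) holds for Ohmic damping at $T>0$. For smooth Debye-type spectra,
with $\chi''\propto\omega^3$ at low frequency, it also holds at $T=0$.

As in Ref.~\onlinecite{RG}, the excited population decays at the rate $2\gamma$
and the optical coherence at $\tilde\gamma=\gamma+\gamma_\phi$. A probe of
amplitude $\eta_p$ and frequency $\omega_p=\omega_0+\Delta$ is treated to lowest
order. The off-diagonal block of the density operator then obeys
\begin{equation}
\dot\rho_{eg}=-i(H_e\rho_{eg}-\rho_{eg}H_g)-\tilde\gamma\rho_{eg}
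+\eta_pe^{-i\omega_pt}\rho_{gg},
\end{equation}
and the excited state is fed at the rate
$2\eta_p\re(e^{i\omega_pt}\tr\rho_{eg})$. Integration gives the period-averaged
excited population,
\begin{align}
S(\Delta)&=\frac{\eta_p^2}{\gamma}\re\int_0^\infty d\tau\,
e^{(i\Delta-\tilde\gamma)\tau}\,\overline{C(t+\tau,t)},\label{Sdef}\\
C(t,t')&=\Big\langle\mathcal T\exp\Big[-i\int_{t'}^tds\,U(Q(s),s)\Big]\Big\rangle .
\label{Cdef}
\end{align}
Here $Q(s)$ evolves with $H_g$, and the average is taken in the driven steady
state of the ground surface.

\subsection{Classical orbits and the mismatch force}

Let $X(t)=\av{Q(t)}$ be the classical periodic orbit on the ground surface. Along
it, the energy gap and the force difference between the surfaces are
\begin{equation}
\epsilon(t)=U(X(t),t),\qquad h(t)=F(t)-WX(t).
\end{equation}
We call $h$ the \textit{mismatch force}. Subtracting the classical equations of
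motion on the two surfaces shows that the excited-surface orbit $X^e$ satisfies
\begin{equation}\label{orbits}
X^e_k-X_k=\chi_e(\omega_k)h_k,\qquad \chi_e=(\chi^{-1}+W)^{-1}.
\end{equation}

Write $I=[t',t]$ and $\tau=t-t'$, and let $\G_I$ be the integral operator on $I$
with kernel $G(s-s')$. The Gaussian average in Eq.~(\ref{Cdef}) is
(Appendix~\ref{appA})
\begin{equation}\label{gauss}
C(t,t')=D(\tau)\exp\Big[-i\int_Ids\,\big(\epsilon-\tfrac12h^\T y\big)\Big],
\qquad (1+\G_IW)y=\G_Ih .
\end{equation}
The factor $D(\tau)$ is the correlation function for $\epsilon=h=0$ and does not
depend on the drive.

\subsection{Wiener--Hopf equation}

Narrow lines originate from large $\tau$. Their widths are set by the interior of
$I$, while their weights also depend on its two ends. Both ends are described by
the matrix function $L$ that vanishes for $s<0$ and solves
\begin{equation}\label{WH}
L(s)+\int_0^\infty ds'\,G(s-s')WL(s')=G(s),\qquad s\ge0 .
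\end{equation}
Integral equations of this type are standard in the undriven
theory~\cite{Osadko,Hizhnyakov}. Appendix~\ref{appA} shows that Eq.~(\ref{WH})
has a unique integrable solution, and that its tail
\begin{equation}
\varrho(\tau)=\int_\tau^\infty ds\,s\|L(s)\|
\end{equation}
is itself integrable. We use $L$ to define two complex orbits $X+y_\pm$ and the
energy gaps along them,
\begin{equation}\label{complexorbits}
y_\pm(t)=\int_0^\infty ds\,L(s)^\T h(t\mp s),\qquad
U_\pm(t)=U\big(X(t)+y_\pm(t),t\big).
\end{equation}
The two gaps have the same mean value (Appendix~\ref{appB}),
\begin{equation}\label{Omega}
\Omega=\bar\epsilon-\tfrac12\sum_kh_k^\dagger R(\omega_k)h_k,\qquad
R=\hat G(1+W\hat G)^{-1}.
\end{equation}
We denote by $\theta_\pm(t)$ the zero-mean primitives of $U_\pm(t)-\Omega$.

\section{Results}

We begin with the general spectrum. We then specialize to one mode to find how
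strong a narrow sideband can be and how its broadening can be suppressed.
Finally, we go beyond harmonic surfaces.

\subsection{Exact Floquet spectrum}

Under assumptions (i)--(iii) and for any drive strength, Appendix~\ref{appB}
shows that for large $\tau$
\begin{equation}\label{asym}
C(t,t')=Z\,e^{-i(\Omega+\Omega_D)\tau}\,e^{-i\theta_+(t)+i\theta_-(t')}
\big[1+O(\varrho(\tau))\big],
\end{equation}
uniformly in $t'$. The prefactor is
\begin{equation}\label{Z}
Z=Z_D\exp\Big[-\tfrac12\sum_kh_k^\dagger(\Lambda_k+\Lambda_k^\T)h_k\Big],\qquad
\Lambda_k=\frac{d\hat L}{d\omega}(\omega_k)\big[1-W\hat L(-\omega_k)^\T\big].
\end{equation}
The constants $\Omega_D$ and $Z_D$ are independent of the drive and are given in
Eq.~(\ref{ZD}). Inserting Eq.~(\ref{asym}) into Eq.~(\ref{Sdef}) yields our main
result,
\begin{equation}\label{spectrum}
S(\Delta)=\frac{\eta_p^2}{\gamma}\Big[\re\sum_{m=-\infty}^\infty
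\frac{w_m}{\gamma_0+\Gamma_d-i(\Delta-\Delta_F-m\omega_d)}+S_{\rm w}(\Delta)\Big].
\end{equation}
Here $\Delta_F=\re(\Omega+\Omega_D)$, and $\gamma_0$ is the half width of the
undriven zero-phonon line. The weights and the drive-induced width are
\begin{align}
w_m&=Z\;\overline{e^{im\omega_dt-i\theta_+(t)}}\;\;
\overline{e^{-im\omega_dt+i\theta_-(t)}},\label{weights}\\
\Gamma_d&=\sum_{k\ge1}\coth\Big(\frac{\omega_k}{2T}\Big)
v_k^\dagger\chi''(\omega_k)v_k,\qquad v_k=[1+W\hat G(\omega_k)]^{-1}h_k .
\label{width}
\end{align}
The vibronic wing $S_{\rm w}$ is the transform of the remainder in
Eq.~(\ref{asym}). Since $\varrho$ is integrable, it stays bounded and continuous
as $\tilde\gamma\to0$. Every feature that can become arbitrarily sharp is
therefore contained in the sum over $m$.

At $T=0$, Eqs.~(\ref{orbits}) and (\ref{width}) give
\begin{equation}
\Gamma_d=\sum_{k\ge1}(X_k^e-X_k)^\dagger\big[-\im\chi^{-1}(\omega_k)\big](X_k^e-X_k).
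\end{equation}
The driven vibration radiates into its environment, and this radiation reveals
the electronic state whenever the two orbits differ. For one weakly damped mode
with coherent amplitudes $\beta_g$ and $\beta_e$, the expression reduces to the
known measurement-induced dephasing rate
$\Gamma|\beta_e-\beta_g|^2$~\cite{Gambetta}.

By (ii), each term of Eq.~(\ref{width}) is positive unless $h_k=0$. Hence,
\textit{at any temperature, the drive leaves the lines unbroadened if and only if
the oscillating parts of the two classical orbits coincide.} In that case
$h=F_0$, and the drive enters Eq.~(\ref{gauss}) only through $\epsilon$. The
entire spectrum then consists of replicas of the undriven spectrum $S_0$,
\begin{equation}\label{replica}
S(\Delta)=\sum_m|j_m|^2S_0(\Delta-\bar\epsilon-m\omega_d),\qquad
e^{-i\int^t(\epsilon-\bar\epsilon)}=\sum_mj_me^{-im\omega_dt}.
\end{equation}
This is the familiar form for a classically modulated
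transition~\cite{TienGordon,Lim}. Once $h$ is constant, it holds without (ii) or
(iii).

The model (\ref{RGmodel}) is such a case. Its weights are squares of a single
Bessel function,
\begin{equation}
|j_m|^2=J_m(z)^2,\qquad z=z_1\,\nu^2|\chi(\omega_d)|,\qquad
z_1=2\lambda\eta_d/\omega_d .
\end{equation}
Reference~\onlinecite{RG} has instead products
$J_m(z_1)^2J_\ell(2\lambda|\beta|)^2$, where $|\beta|^2$ is the vibron number.
These omit the interference between two modulations that are locked in phase.
The exact index tends to $z_1$ for slow driving and equals $2\lambda|\beta|$ on
resonance. For weak damping it is $4z_1/3$ at $\omega_d=\nu/2$, and for
$\omega_d\gg\nu$ it is smaller than $z_1$ by $\nu^2/\omega_d^2$.

\subsection{Sideband saturation and Fano transparency}\label{secFano}

Consider one mode with $W\ne0$, $u=0$ and $F=F_0$, driven monochromatically at
$T=0$. With the phase shift $\vartheta(\omega)=\arg[1+W\chi(\omega)]$,
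Eq.~(\ref{WH}) is solved by an Omn\`es function~\cite{Omnes}
(Appendix~\ref{appC}),
\begin{equation}\label{omnes}
\psi(\omega):=1-W\hat L(\omega)=\exp\Big[-\frac1\pi\int_0^\infty
\frac{\vartheta(\omega')\,d\omega'}{\omega'-\omega-i0}\Big].
\end{equation}
Equations~(\ref{weights}) and (\ref{width}) become
\begin{equation}\label{w1}
\frac{w_{\pm1}}{w_0}=\frac{F_0^2|X_1|^2}{\omega_d^2}\,
\psi(0)^2\psi(\pm\omega_d)^2+O(|X_1|^4),\qquad
\Gamma_d=\frac{W^2|X_1|^2\chi''(\omega_d)}{|1+W\chi(\omega_d)|^2}.
\end{equation}
Both expressions hold to all orders in $F_0$ and $W$. The weight and the width
grow with the same power of the drive. To leading order in $w_1$, the peak-to-dip
contrast of the first blue sideband therefore saturates:
\begin{equation}\label{sat}
I_1=\frac{|w_1|}{\gamma_0+\Gamma_d}=I_{\rm sat}\frac{\Gamma_d}{\gamma_0+\Gamma_d},
\qquad I_{\rm sat}=\frac{\alpha\,w_0F_0^2}{\omega_d^2W^2\chi''(\omega_d)}.
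\end{equation}
Here $w_0$ takes its undriven value, which is the Franck--Condon factor of the
zero-phonon line. The factor $\alpha=[\psi(0)/\psi(-\omega_d)]^2$ lies between
$1$ and $[1+W\chi(0)]^{-1}$, so it is close to unity for a small relative
frequency change.

The weight $w_1$ has the phase $-2\vartheta$, where
$\vartheta=\vartheta(\omega_d)$, so the line is asymmetric. It sits on the
one-vibron band, whose height at that frequency is exactly
$I_{\rm sat}\sin^2\vartheta$ (Appendix~\ref{appC}). Take the narrow-line limit
$\gamma_0,\Gamma_d\to0$ at a fixed ratio, by lowering the drive together with
$\tilde\gamma$. With $\xi=(\Delta-\Delta_F-\omega_d)/(\gamma_0+\Gamma_d)$, the
line and the band add up to
\begin{equation}\label{fano}
S=\frac{\eta_p^2}{\gamma}\,\frac{I_{\rm sat}}{\gamma_0+\Gamma_d}
\Big[\gamma_0\sin^2\vartheta+\Gamma_d\,
\frac{(\cos\vartheta+\xi\sin\vartheta)^2}{1+\xi^2}\Big].
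\end{equation}
Only the smooth background from two or more quanta is omitted here. This is a
Fano profile~\cite{Fano} with asymmetry parameter $\cot\vartheta$. For
$\Gamma_d\gg\gamma_0$ it vanishes at $\xi=-\cot\vartheta$, so a weak infrared
drive can switch off the one-vibron absorption in a narrow window. The
cancellation also tests Eqs.~(\ref{weights}) and (\ref{width}): the width is
exactly the smallest one that keeps this part of the spectrum nonnegative.

\subsection{Protection by a cavity and by polarization}

Let the mode have the relaxation rate $\Gamma$ and couple with strength $g$ to a
cavity of frequency $\omega_c$ and loss rate $\kappa$. Near resonance,
\begin{equation}
\chi^{-1}(\omega)=\nu^2-\omega^2-2i\Gamma\omega
-\frac{4g^2\nu\omega_c}{\omega_c^2-\omega^2-2i\kappa\omega}.
\end{equation}
For $\omega_d=\omega_c=\nu$ this gives $\chi=i/[2\nu\Gamma(1+\mathcal C)]$ with
$\mathcal C=g^2/\kappa\Gamma$, at weak and strong coupling alike. Write
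$W=2\nu\delta$, so that $\delta$ is the frequency change when it is small. Let
$n=2\nu|X_1^e|^2$ be the coherent vibron number on the excited surface, and let
$I_b=w_0\lambda^2/\Gamma$ be the height of the bare Holstein sideband.
Equations~(\ref{w1}) and (\ref{sat}) read
\begin{equation}\label{cap}
\Gamma_d=\frac{n\delta^2}{\Gamma(1+\mathcal C)},\qquad
\frac{I_1}{I_b}=\frac{\alpha n\Gamma}{\gamma_0+\Gamma_d}
\le\alpha(1+\mathcal C)\frac{\Gamma^2}{\delta^2}.
\end{equation}
The first relation holds for any $n$, and the second for weak excitation.

For $\delta=g=0$ one has $n=\eta_d^2/4\Gamma^2$, and the enhancement
$\eta_d^2/(4\tilde\gamma\Gamma)$ of Ref.~\onlinecite{RG} is recovered. Without a
cavity, however, a large resonant enhancement requires $|\delta|\ll\Gamma$. This
is much more restrictive than $|\delta|\ll\nu$. For the values $\Gamma=50\gamma$
and $|\beta|^2=1/4$ used in that work, a change $\delta=\Gamma$ gives $n=1/8$ and
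already adds a width $\Gamma_d=6.25\gamma$.

The cavity divides the width by $1+\mathcal C$ at fixed $n$. It pins the
vibrational amplitude to the drive, as in the suppression of fluorescence by a
lossless cavity~\cite{Alsing}, so that the two orbits approach each other.
Collective coupling does not help. Eliminating $\mathcal N-1$ further identical
molecules in their electronic ground state replaces $\kappa$ by
$\kappa+(\mathcal N-1)g^2/\Gamma$ on resonance, which gives
$\mathcal C<1/(\mathcal N-1)$.

The broadening can also be cancelled exactly. Let $\boldsymbol\mu_g$ and
$\boldsymbol\mu_e$ be the dipole derivatives of the mode in the two electronic
states, and drive it with the field $\mathbf E_1e^{-i\omega_dt}+\text{c.c.}$ Then
$X_1=\chi\,\boldsymbol\mu_g\cdot\mathbf E_1$ and
$F_1=(\boldsymbol\mu_e-\boldsymbol\mu_g)\cdot\mathbf E_1$. The mismatch $h_1$
vanishes when
\begin{equation}\label{magic}
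\boldsymbol\mu_e\cdot\mathbf E_1=[1+W\chi(\omega_d)]\,
\boldsymbol\mu_g\cdot\mathbf E_1 .
\end{equation}
If the two vectors are not parallel, the two projections can be chosen
independently. For a molecule of fixed orientation, Eq.~(\ref{magic}) then has a
solution, in general elliptically polarized, for every $\omega_d$ and every
amplitude $X_1$. At this polarization the spectrum is given by
Eq.~(\ref{replica}), with $\Gamma_d=0$ at all temperatures and drive strengths.
The condition plays the role that the magic wavelength plays in
state-insensitive atom traps~\cite{Ye}. If other modes respond to the field as
well, Eq.~(\ref{width}) gives the residual width.

\subsection{Displaced anharmonic surfaces}

Anharmonicity alone does not destroy the narrow lines. Replace
$\frac12x^\T Kx$ by an arbitrary potential $\mathcal V(x)$, and let the excited
surface be $\omega_0+\mathcal V(x-d)$, with the same drive. An example is
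$\mathcal V=V(Q)+\frac12\sum_j\nu_j^2(x_j-c_jQ)^2$, where a shift of any
molecular potential $V$ by $d_0$ corresponds to $d=d_0(1,c_1,c_2,\dots)$. In
place of (i)--(iii), we assume that the ground surface has a periodic steady
state in which $\sigma^2=\overline{{\rm Var}(d^\T P)}$ is finite. For an undamped
harmonic mode in a coherent state, $\sigma^2=\lambda^2$.

Since $H_e=\omega_0+e^{-id^\T P}H_g\,e^{id^\T P}-f^\T d$, the correlation function
takes the form known from M\"ossbauer spectra of vibrating sources~\cite{Ruby},
\begin{equation}
C(t,t')=\av{e^{-iY(t)}e^{iY(t')}},\qquad Y(t)=d^\T P(t)-\int^tds\,f(s)^\T d .
\end{equation}
We split $C$ into the product of the means,
$\av{e^{-iY(t)}}=\sum_mo_me^{-im\omega_dt}$, and the covariance. The
period-averaged covariance is a positive definite function of $\tau$. By
Bochner's theorem its contribution to Eq.~(\ref{Sdef}) is nonnegative, so
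\begin{equation}
S(\Delta)\ge\frac{\eta_p^2}{\gamma}\sum_m
\frac{|o_m|^2\,\tilde\gamma}{\tilde\gamma^2+(\Delta-m\omega_d)^2}.
\end{equation}
The inequality $|e^{-iy}-1+iy|\le y^2/2$ gives
$|\av{e^{-iY}}-e^{-i\av Y}|\le\frac12{\rm Var}\,Y$. With Parseval's identity it
follows that
\begin{equation}
\sum_m|o_m|^2\ge1-\sigma^2,\qquad
\Big|o_m-\overline{e^{im\omega_dt-i\av{Y(t)}}}\Big|\le\frac{\sigma^2}{2}.
\end{equation}
At least a fraction $1-\sigma^2$ of the oscillator strength thus stays in lines
of width $\tilde\gamma$, whatever the anharmonicity and the drive.

\section{Conclusions and outlook}

We have obtained the positions, widths and weights of all Floquet sidebands of a
molecule with arbitrary harmonic surfaces in a dissipative linear environment.
The sidebands inherit the width of the zero-phonon line only if the nuclear
oscillation is the same in both electronic states. Otherwise they broaden in
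proportion to the infrared power, which limits their contrast and leads to a Fano
transparency. A cavity of large single-molecule cooperativity reduces the
broadening, and the polarization of Eq.~(\ref{magic}) cancels it.

All results assume a weak probe and a coordinate-independent optical transition
dipole. The saturation law and the Fano profile are the zero-temperature,
weak-excitation limit of the general formulas. Anharmonic surfaces of different
shape and nonadiabatic couplings remain open. A natural application is
infrared-controlled energy transfer between molecules, where $\Gamma_d$ limits
the spectral overlap that can be gained.

\appendix

\section{Gaussian average and the Wiener--Hopf equation}\label{appA}

\subsection{Invertibility}

Let $J$ be a finite interval or a half line. Suppose that $v\in L^2(J)$ solves
$(1+W\G_J)v=0$, and put $y=\G_Jv$. Then $\int v^\dagger\G_Jv=-\int y^\dagger Wy$
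is real. Its imaginary part is also
$\int\frac{d\omega}{2\pi}\hat v^\dagger(\im\hat G)\hat v$, so (ii) forces $v=0$.
If $(1+\G_JW)y=0$, the same argument applies to $v=Wy$ and gives $y=0$. On a
finite interval, the Fredholm alternative now shows that $1+\G_JW$ is invertible.

The argument also shows that the matrix $1+W\hat G(\omega)$ is invertible for
$\omega\neq0$. At $\omega=0$ it gives $[\im\hat G(0)]v=0$. Hence
$[1+W\chi(0)]v=0$, and $v=0$ by (i).

For the half line we use a theorem of Gohberg and Krein~\cite{GK}. Let $k$ be an
integrable matrix kernel with $\det[1+\hat k(\omega)]\ne0$ for all real $\omega$.
Then the half-line operator $1+k*$ is Fredholm on every $L^p$, $1\le p\le\infty$,
and the solutions of the homogeneous equation and of its transpose do not depend
on $p$. We have just excluded nonzero solutions for $p=2$. Thus $1+\G_JW$ is
invertible on $L^1$, and Eq.~(\ref{WH}) has a unique integrable solution. Let
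$c_0$ be the norm of the inverse. Since $G$ is even, it is the same for left and
right half lines.

The inverses on $I$ are bounded uniformly for large $\tau$. To see this, let
$\zeta$ fall linearly from $1$ at $t'$ to $0$ at $t$ and vanish beyond. Its
commutator with $\G_{[t',\infty)}$ has $L^1$ norm at most $\mu/\tau$, where
$\mu=\int ds\,|s|\|G\|$. For $y$ supported in $I$, therefore,
\begin{equation}
\|\zeta y\|_1\le c_0\|\zeta(1+\G_IW)y\|_1+c_0\mu\|W\|\,\|y\|_1/\tau .
\end{equation}
Adding the mirror inequality for $(1-\zeta)y$ gives
\begin{equation}\label{uniform}
\|y\|_1\le2c_0\|(1+\G_IW)y\|_1\qquad\text{for }\tau\ge4c_0\mu\|W\|.
\end{equation}

Finally, let $m(s)=\min(s,s_0)^j$ with $j=1$ or $2$. Equation~(\ref{WH}) gives
\begin{equation}
(1+\G_{[0,\infty)}W)(mL)=mG-\int_0^\infty ds'\,[m(s)-m(s')]G(s-s')WL(s').
\end{equation}
The modulus of the bracket is at most $|s-s'|$ for $j=1$, and at most
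$|s-s'|^2+2s'|s-s'|$ for $j=2$. By (iii), $\|mL\|_1$ is bounded independently of
$s_0$, first for $j=1$ and then for $j=2$. Hence
$\int_0^\infty\varrho\,d\tau=\int_0^\infty s^2\|L\|\,ds$ is finite.

\subsection{Correlation function}

The equations of motion on the ground surface are linear. In the steady state
$Q(s)=X(s)+q(s)$, where $q$ has the undriven thermal statistics. Expanding $U$
about $X$ gives $C=e^{-i\int_I\epsilon}\av{\mathcal S}$, with
\begin{equation}
\mathcal S=\mathcal T\exp\Big[i\int_Ids\,\big(h^\T q-\tfrac12q^\T Wq\big)\Big].
\end{equation}
Wick's theorem gives
\begin{equation}
\av{\mathcal Tq(s)\mathcal S}=\int_Ids'\,G(s-s')
\big[h(s')\av{\mathcal S}-W\av{\mathcal Tq(s')\mathcal S}\big].
\end{equation}
Hence $\av{\mathcal Tq\mathcal S}=y\av{\mathcal S}$, where $y=\mathcal R_Ih$ and
the operator $\mathcal R_I=(1+\G_IW)^{-1}\G_I$ is symmetric. Integrating
$\delta\av{\mathcal S}/\delta h=iy\av{\mathcal S}$ from $h=0$ yields
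Eq.~(\ref{gauss}).

A second derivative at $h=0$ gives
$\av{\mathcal Tq(s)q(s')^\T\mathcal S}=-i\mathcal R_I(s,s')D$. Differentiating
$D$ with respect to the lower end of $I$, we obtain
\begin{equation}\label{dD}
\partial_\tau\ln D=-\tfrac12\tr[WL_\tau(0)],
\end{equation}
where $L_\tau$ solves Eq.~(\ref{WH}) restricted to $[0,\tau]$.

\subsection{Factorization}

Equation~(\ref{WH}) states that $\hat G(1-W\hat L)=\hat L+\hat M$, with $M$
integrable and supported on $s<0$. Write $\tilde L(\omega)=\hat L(-\omega)^\T$, and
likewise for $M$. The symmetry of $G$ gives
$(1-\tilde LW)\hat G=\tilde L+\tilde M$. Evaluating
$(1-\tilde LW)\hat G(1-W\hat L)$ with each of the two relations, we find
\begin{equation}
(1-\tilde LW)\hat M-\tilde L=\tilde M(1-W\hat L)-\hat L .
\end{equation}
The two sides are transforms of integrable functions supported on opposite half
lines, so both vanish. Thus $\hat M=\tilde L(1+W\hat M)$. It follows that
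$N=1-W\tilde L$ is the inverse of $1+W\hat M$ and that $\hat MN=\tilde L$. Since
$(1+W\hat G)(1-W\hat L)=1+W\hat M$, we arrive at
\begin{equation}\label{factor}
(1+W\hat G)^{-1}=(1-W\hat L)N,\qquad R=\hat LN+\tilde L .
\end{equation}

\section{Long-time form of the correlation function}\label{appB}

\subsection{Interior solution and boundary layers}

On the whole time axis, the equation for $y$ has the periodic solution
$y^\infty_k=R(\omega_k)h_k$. Put $v=h-Wy^\infty$, so that $y^\infty=G*v$, and put
$c_\pm=h-Wy_\pm$. The Fourier coefficients of $y_-$ are $\tilde L(\omega_k)h_k$,
and those of $c_-$ are $N(\omega_k)h_k$. Equation~(\ref{factor}) becomes
\begin{equation}\label{ids}
v=c_--WL*c_-,\qquad y^\infty=y_-+L*c_- .
\end{equation}
On $I$, the solution of Eq.~(\ref{gauss}) obeys
$(1+\G_IW)(y-y^\infty)=-g_--g_+$. Here $g_-$ and $g_+$ are the parts of $G*v$ that
come from $s'<t'$ and from $s'>t$.

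For $s>t'$ define
\begin{equation}
\ell_-(s)=\int_{-\infty}^{t'}ds'\,L(s-s')c_-(s').
\end{equation}
Let $c^<$ be $c_-$ restricted to $s<t'$. By Eq.~(\ref{ids}), the function
$c^<-WL*c^<$ equals $v$ for $s<t'$ and $-W\ell_-$ for $s>t'$. Its convolution with
$G$ is $(L+M)*c^<$, which equals $\ell_-$ for $s>t'$. Therefore
\begin{equation}
(1+\G_{[t',\infty)}W)\ell_-=g_- .
\end{equation}
By time reflection, $\ell_+(s)=\int_t^\infty ds'\,L(s'-s)c_+(s')$ solves the
corresponding equation with $g_+$ on $(-\infty,t]$.

The parts of $\ell_\pm$ outside $I$ have $L^1$ norm $O(\varrho(\tau))$, uniformly
in $t'$. The same is then true of $(1+\G_IW)(y-y^\infty+\ell_-+\ell_+)$, and
Eq.~(\ref{uniform}) gives $\|y-y^\infty+\ell_-+\ell_+\|_1=O(\varrho)$. With
$e=\epsilon-\frac12h^\T y^\infty$, Eq.~(\ref{gauss}) becomes
\begin{equation}\label{lnC}
\ln\frac CD=-i\int_Ie\,ds-\frac i2\big[B_-(t')+B_+(t)\big]+O(\varrho).
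\end{equation}
The boundary terms $B_-(t')=\int_{t'}^\infty h^\T\ell_-\,ds$ and
$B_+(t)=\int_{-\infty}^th^\T\ell_+\,ds$ are periodic functions.

\subsection{Phases and prefactor}

We differentiate the double integral $B_-$ and use Eq.~(\ref{ids}) together with
$U_\pm=\epsilon-h^\T y_\pm+\frac12y_\pm^\T Wy_\pm$. This gives
\begin{equation}
\dot B_-=-h^\T(L*c_-)+y_-^\T c_-=2(e-U_-),\qquad \dot B_+=-2(e-U_+),
\end{equation}
where the second relation follows by reflection. Periodicity of $B_\pm$ requires
$\bar U_\pm=\bar e=\Omega$, which is Eq.~(\ref{Omega}). The explicit terms of
Eq.~(\ref{lnC}) have the derivative $-iU_+(t)$ with respect to $t$ and $iU_-(t')$
with respect to $t'$. They therefore equal
\begin{equation}\label{phases}
-i\Omega\tau-i\theta_+(t)+i\theta_-(t')-\tfrac i2(\bar B_-+\bar B_+).
\end{equation}
In $B_-$, a fixed difference $r=s-s'$ leaves an integration range of length $r$.
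Hence
\begin{equation}
\bar B_-=\sum_kh_k^\dagger\int_0^\infty dr\,rL(r)e^{i\omega_kr}N(\omega_k)h_k
=-i\sum_kh_k^\dagger\Lambda_kh_k .
\end{equation}
Reflection replaces $h_k$ by $h_k^*$, so
$\bar B_+=-i\sum_kh_k^\dagger\Lambda_k^\T h_k$.

It remains to treat $D$. On $[0,\tau]$ we have
$(1+\G_{[0,\tau]}W)(L_\tau-L)=\int_\tau^\infty ds'\,G(s-s')WL(s')$.
Equation~(\ref{uniform}) and the boundedness of $G$ give
$L_\tau(0)-L(0)=O(\int_\tau^\infty\|L\|\,ds)$. Integrating Eq.~(\ref{dD}), we
recover the exponential law of the undriven theory~\cite{Osadko,HsuSkinner},
$D=Z_De^{-i\Omega_D\tau}[1+O(\varrho)]$, with
\begin{equation}\label{ZD}
\Omega_D=-\frac i2\tr[WL(0)],\qquad
\ln Z_D=-\frac12\int_0^\infty d\tau\,\tr\big\{W[L_\tau(0)-L(0)]\big\}.
\end{equation}
Together with Eq.~(\ref{phases}), this proves Eqs.~(\ref{asym}) and (\ref{Z}).
Expanding $e^{\mp i\theta_\pm}$ in Fourier series and averaging over $t'$ at fixed
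$\tau$ gives Eqs.~(\ref{spectrum}) and (\ref{weights}). The remainder is
integrable because $|C|\le1$ implies $\im(\Omega+\Omega_D)\le0$.

\subsection{Linewidth}

The common half width is $\tilde\gamma-\im(\Omega+\Omega_D)$. With
$h_k=(1+W\hat G)v_k$,
\begin{equation}
h_k^\dagger Rh_k=v_k^\dagger\hat Gv_k+(\hat Gv_k)^\dagger W(\hat Gv_k).
\end{equation}
The last term is real, so
$-\im\Omega=\frac12\sum_kv_k^\dagger[\im\hat G(\omega_k)]v_k$. The term $k=0$ does
not depend on the drive, and it combines with $\tilde\gamma-\im\Omega_D$ to form
$\gamma_0$. The terms $k$ and $-k$ are equal, which gives Eq.~(\ref{width}).

\section{Single mode at zero temperature}\label{appC}

For one mode, Eq.~(\ref{factor}) reads
$\psi(\omega)\psi(-\omega)=[1+W\hat G(\omega)]^{-1}$. Both $\psi$ and
$1/\psi=1+W\tilde M$ are analytic in the upper half plane and tend to $1$ at
infinity. By Liouville's theorem, these properties determine $\psi$. At $T=0$ we
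have $\hat G(\omega)=\chi(|\omega|)$. By stability, $1+W\chi$ has no zeros in the
upper half plane, so its logarithm obeys the dispersion relation
\begin{equation}
\ln[1+W\hat G(\omega)]=\frac1\pi\int_0^\infty d\omega'\,\vartheta(\omega')
\Big[\frac1{\omega'-\omega-i0}+\frac1{\omega'+\omega-i0}\Big].
\end{equation}
This proves Eq.~(\ref{omnes}). For $\omega>0$ it shows that
$\arg\psi(\omega)=-\vartheta(\omega)$. Since $\vartheta$ has the sign of $W$, the
function $\psi(-\omega)$ is positive and runs monotonically from
$\psi(0)=[1+W\chi(0)]^{-1/2}$ to $1$. This gives the stated range of $\alpha$.

For $u=0$ and $F=F_0$, completing the square gives $U_\pm=(c_\pm^2-F_0^2)/2W$. The
Fourier coefficients of $c_\pm$ are $\psi(\pm\omega_k)h_k$, with $h_0=F_0$ and
$h_1=-WX_1$. To first order in the drive,
\begin{equation}
U_\pm-\Omega=-F_0\psi(0)\big[\psi(\pm\omega_d)X_1e^{-i\omega_dt}
+\psi(\mp\omega_d)X_1^*e^{i\omega_dt}\big].
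\end{equation}
Inserting this into Eq.~(\ref{weights}) gives Eq.~(\ref{w1}). Equation~(\ref{sat})
follows from $|\psi(\omega_d)|\psi(-\omega_d)=|1+W\chi(\omega_d)|^{-1}$.

For the one-vibron band, switch off the drive, set $t'=0$ and let $t\to\infty$.
Let $|0_g\rangle$ and $|0_e\rangle$ be the nuclear ground states of the two
surfaces, and let $|1_\omega\rangle$ be the one-quantum continuum states of $H_e$
that couple to $Q$. Their matrix elements are
$\langle0_e|Q|1_\omega\rangle=\sqrt{\chi_e''(\omega)/\pi}$. In
$y=\av{\mathcal Tq\mathcal S}/\av{\mathcal S}$, only $|0_e\rangle$ survives the
evolution from $s$ to $t$. Hence
\begin{equation}
y(s)-y^\infty=\int_0^\infty d\omega\,\sqrt{\chi_e''(\omega)/\pi}\;
a(\omega)e^{-i\omega s},\qquad
a(\omega)=\frac{\langle1_\omega|0_g\rangle}{\langle0_e|0_g\rangle}.
\end{equation}
The amplitude $a$ is real because the wave functions are real. By
Appendix~\ref{appB}, the same function equals
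$-\ell_-(s)=-F_0\psi(0)\int_s^\infty L(r)\,dr$. We equate the real parts of the two
one-sided Fourier transforms and find
\begin{equation}
\sqrt{\pi\chi_e''(\omega)}\;a(\omega)=\frac{F_0\psi(0)\im\psi(\omega)}{W\omega}.
\end{equation}
With $\chi_e''=\chi''|\psi(\omega)\psi(-\omega)|^2$, the height of the band at
$\omega_d$ is $\pi w_0a(\omega_d)^2=I_{\rm sat}\sin^2\vartheta$.

In the limit of Sec.~\ref{secFano}, $S_{\rm w}$ tends to the undriven wing by
dominated convergence. The terms $m\ne1$ of Eq.~(\ref{spectrum}) vanish at fixed
$\xi$, and the term $m=1$ is
\begin{equation}
I_1\re\frac{e^{-2i\vartheta}}{1-i\xi}
=I_1\Big[\frac{(\cos\vartheta+\xi\sin\vartheta)^2}{1+\xi^2}-\sin^2\vartheta\Big].
\end{equation}
Adding the one-vibron band gives Eq.~(\ref{fano}).

\end{document}
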